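# The depth that a student machine can learn by local rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep neural networks (DNN) are trained by local updates, but most solvable theories describe only the equilibrium ensemble of trained machines. We study local learning in Yoshino's teacher-student model: a network of sign perceptrons with width $N$, depth $L$ and $c$ inputs each, trained on $M=\alpha c$ examples, in the dense limit $N\gg c\gg1$. Replica theory predicts learned regions at both boundaries and a learning curve independent of $L$. We prove that the best local rule learns the $\ln\alpha/(2\ln(\pi/2))+O(1)$ hidden layers next to the output and no others. The threshold for beating random guessing on new inputs is $\alpha=\Theta((\pi^2/4)^L)$. The upper bound comes from a polynomial-time spectral rule whose overlaps and learning curve we compute exactly. The lower bound holds for rules of arbitrary radius and unlimited computing power. No replica assumption is used.

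## I. Introduction

Training a DNN means inferring many hidden layers from data attached only to its two boundaries. How far into the network this inference reaches is a basic question about deep learning.

Statistical mechanics has studied such questions since Gardner's work on the perceptron [3]. Yoshino extended her approach to deep networks [2] and identified the dense limit as a setting where loops can be neglected [1]. His replica theory predicts two crystalline regions, correlated with the teacher, whose thickness grows like $\ln\alpha$ and which are separated by a liquid. It also predicts that generalization survives as $L\to\infty$. Simulations support spatially heterogeneous learning [1,4], and a replica theory for fully connected networks has appeared since [5]. These theories are not rigorous, and they do not determine what a learning algorithm can reach.

Rigorous algorithmic results concern other models. The closest is that of Arora et al. [6], who learn sparse random threshold networks layer by layer from correlations between neurons with a common parent. Their neurons are rarely active, and each layer is decoded almost exactly. Here neurons are unbiased and each layer is only weakly recovered. Layerwise methods have also been analyzed for hierarchical targets [7,8], and fully connected random sign networks are hard for statistical queries at a cost exponential in the depth [9].

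We determine what local learning achieves in the model of [1], up to a bounded number of layers. To our knowledge these are the first matching bounds for this model. Our algorithm combines the correlation idea of [6] with the spiked-matrix transition [10,11]. The lower bound uses the less-noisy comparison of channels [12] and information percolation [13]. It also uses multi-layer state evolution [14], which we control through its potential [15] in the spirit of [16].

Section II summarizes the results and Sec. III defines the model. Section IV presents the algorithm, Sec. V proves the lower bound, and Sec. VI concludes. The appendices contain the remaining proofs.

## II. Summary of results

Put
$$\kappa=\frac2\pi,\qquad \xi(\alpha)=\frac{\ln\alpha}{2\ln(\pi/2)} .$$

On the constructive side we find the following (Theorem 1).

- A backward sweep of principal component analyses learns the hidden layers one after another, with overlaps given by an explicit recursion. The first layer is learned for $\alpha>\pi^2/4$.
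- For $\alpha\ge1$ it learns every hidden layer within distance $\xi(\alpha)-5$ of the output.
- Once the sweep reaches the input, a Hebb rule gives a student with an explicit generalization error below $1/2$.

On the side of impossibility we find the following (Theorem 2).

- There is an absolute constant $K$ such that, for $\alpha\ge1$, no local rule learns a hidden layer farther than $\xi(\alpha)+K$ from the output. In particular, no crystal forms at the input of a deeper network.
- In such a network every local rule has generalization error $1/2$. The depth-independent learning curve of [1] is therefore not attained by local learning.

Let $\alpha_{\rm loc}(L)$ be the infimum of the $\alpha$ at which some local rule has limiting error below $1/2$. The two theorems give an absolute constant $A_2>0$ with
$$A_2\,(\pi/2)^{2L-78}\ \le\ \alpha_{\rm loc}(L)\ \le\ 90\,(\pi/2)^{2L-2}\qquad(L\ge39).\tag{1}$$

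## III. Model

### A. Multi-layer perceptron network

There are layers $l=0,\dots,L$ of $N$ neurons each. Every neuron $i$ in a layer $l\ge1$ independently chooses a uniformly random set $\partial i$ of $c$ *parents* in layer $l-1$, and is their *child*. On pattern $\mu$ its state is
$$S_i^\mu={\rm sgn}\Big(\sum_{k\in\partial i}J_{ik}S_k^\mu\Big).\tag{2}$$
The teacher's weights $J_{ik}$ are independent standard Gaussians. Since (2) is scale invariant, this is equivalent to the spherical normalization of [1]. The *cone* of a neuron consists of the neuron, its ancestors and their incoming weights.

### B. Teacher-student setting

The inputs are independent fair signs, and there are $M=\lceil\alpha c\rceil$ patterns. Write $S_k=(S_k^\mu)_{\mu\le M}$. The student knows the graph, and knows $S_k$ in layers $0$ and $L$.

For an estimate $z_k\in\mathbb R^M$ of a neuron $k$ in layer $l$, the order parameter is the squared overlap
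$$\omega_l=\mathbb E\,\frac{(z_k\cdot S_k)^2}{M\|z_k\|^2}.$$
A layer is *learned* if $\omega_l$ stays bounded away from zero. As in [1], the generalization error $\epsilon$ is the probability of predicting a given output neuron wrongly on a fresh input.

### C. Dense coupling

We take $N\to\infty$ first and then $c\to\infty$, at fixed $\alpha$ and $L$. In the first limit, any neighborhood of fixed radius converges in total variation to a tree. In this tree each non-input neuron has $c$ parents. Each non-output neuron has a Poisson($c$) number of children, not counting a child through which it was reached. All proofs take place on this tree.

We call a quantity *negligible* if it is $O(c^{-p})$ for every $p$, and write *w.o.p.* for "outside an event of negligible probability". The symbol $\Lambda$ denotes a power of $\ln c$, and $C$ a constant. Both may change from line to line and may depend on $\alpha$ and $L$, but never on the radius $R$ defined below. The constants $A_0,A_1,A_2,\delta_0$ are absolute.

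### D. Symmetries

Reversing a hidden neuron together with its incoming and outgoing weights leaves the data unchanged. This gauge symmetry is why the overlap is squared.

The law of the model is also invariant under permuting the patterns and reversing any of them. We call this the *pattern symmetry*. It implies that each $S_k$ is uniform on $\{\pm1\}^M$, even given the weights.

### E. Local learning rules

A rule is *local of radius $R$* if its estimate at a neuron is a function of the graph and data within distance $R$, and of independent randomness. For a prediction it also sees the test inputs within that distance. This is the usual notion of a local algorithm [17]. There is no limit on computation, and $R$ may depend arbitrarily on $c$, $\alpha$ and $L$.

Examples are back-propagation and message passing on the student's graph, run for any number of steps that does not grow with $N$.

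## IV. A solvable learning rule

### A. Algorithm

1. Set $z_k=S_k$ at the outputs.
2. For $l=L-1,\dots,1$ and each $k$ in layer $l$, let $\mathbf Z_k$ be the matrix whose rows are the $z_i$ of the children of $k$. Let $v_k$ be a uniformly random unit vector in the top eigenspace of $\mathbf Z_k^{\sf T}\mathbf Z_k$. Obtain $\tilde v$ from $\sqrt M v_k$ by zeroing the entries of modulus above $c^{1/20}$. Set
$$z_k=\tilde v+(1-\|\tilde v\|^2/M)^{1/2}e,$$
where $e$ is a fresh vector of fair signs.
3. For each bond from a hidden $k$ to a child $i$, repeat step 2 without the row $z_i$. Orient the new eigenvector $v_{k\to i}$ so that $v_{k\to i}\cdot v_k\ge0$, and call the result $z_{k\to i}$. For an input $k$, put $z_{k\to i}=S_k$.
4. Give the student the Hebbian weights $\hat J_{ik}=z_i\cdot z_{k\to i}/\sqrt M$.

The truncation in step 2 only serves to simplify the proof. The rule is local and runs in expected time $NL\,{\rm poly}(c,M)$.

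### B. Order parameters and generalization error

Set $\rho_0=1$ and
$$\theta_j=\kappa\rho_{j-1},\qquad \rho_j=\frac{\theta_j-1/(\alpha\theta_j)}{1+\theta_j}\tag{3}$$
as long as $\alpha\theta_j^2>1$. From the first failure of this condition onward, set $\rho_j=0$.

**Theorem 1.** *In the dense limit the rule above satisfies the following.*

*(a) If $1\le j<L$ and $\rho_j>0$, then $\omega_{L-j}\to\rho_j$.*

*(b) If $\rho_{L-1}>0$, then $\epsilon\to(1-r_L)/2<1/2$, where $r_0=1$ and*
$$r_l=\frac2\pi\arcsin\Big(r_{l-1}\sqrt{\frac{\lambda_l}{1+\lambda_l}}\Big).\tag{4}$$
*Here $\lambda_1=\alpha\kappa\rho_{L-1}$, and $\lambda_l=\alpha\kappa\rho_{L-l}\rho_{L-l+1}$ for $l\ge2$.*

*(c) If $\alpha\ge90\kappa^{-2n}$, then $\rho_n>0$.*

Parts (a) and (b) are proved in Appendix B. The mechanism is that a sign neuron passes a fraction $\kappa$ of the signal to its parents, so that $\mathbf Z_k$ is a spiked matrix of strength $\theta_j$. For $L=1$, Eq. (4) is the classical Hebbian learning curve [18]. At fixed $L$ it gives $\epsilon\to0$ as $\alpha\to\infty$.

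*Proof of (c).* Let $A=\frac23(1-\kappa)$, so that $A^2(1-\kappa^2)>1/30$. Suppose $\rho_i\ge A\kappa^i$ for all $i<j$, where $j\le n$. Then
$$\sum_{i=1}^j\frac1{\alpha\theta_i^2}\le\frac{\kappa^{-2n}}{\alpha A^2(1-\kappa^2)}\le\frac13 .$$
By (3), $1/\rho_i=(1+1/(\kappa\rho_{i-1}))/(1-1/(\alpha\theta_i^2))$. Iterating gives $1/\rho_j\le\frac32\sum_{i=0}^j\kappa^{-i}\le\kappa^{-j}/A$, which continues the induction. ∎

Since $\kappa^{-10}>90$, part (c) covers all $n\le\xi(\alpha)-5$.

## V. Limits of local learning

**Theorem 2.** *There is an absolute constant $A_2>0$ with the following property. Let $39\le b\le L$ and $\alpha\le A_2\kappa^{-2(L-b)}$. For $c\ge c_0(\alpha,L)$, every local rule of every radius satisfies, in the limit $N\to\infty$,*
$$\omega_l\le c^{-1/4}\quad(1\le l\le b-2),\qquad \epsilon\ge\tfrac12-c^{-1/4}.$$

Taking $b=39$ gives the lower bound in (1). For the statements of Sec. II, choose $K_1\ge0$ with $\kappa^{2K_1}\le A_2$, and take $b=L-\lceil\xi+K_1\rceil$ and $K=K_1+40$.

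The proof cuts the network at layer 12. We show that if little information crosses the cut upward then little crosses it downward, and conversely.

### A. Formalism

**Messages.** We split the data around a neuron into a forward message $F$ and a backward message $G$, with $D_k^R=(F_k^R,G_k^R)$. Let $D^R_{k\to i}$ be $D_k^R$ with the child $i$ omitted; it has the law of $D_k^R$. The recursion is
$$F_i^{R+1}=(D^R_{k\to i})_{k\in\partial i},\qquad G_k^R=(B^R_{i\to k})_{i\ \text{child of}\ k},\qquad B^{R+1}_{i\to k}=\big(G_i^R,(D^R_{k'\to i})_{k'\in\partial i\setminus k}\big).$$
We call the $k'$ *co-parents*. The messages $F^0$ and $B^0$ are empty, except that $F_k^R=S_k$ at inputs and $G_k^R=S_k$ at outputs for all $R$. Messages also record the shape of the explored tree.

Thus $D_k^R$ contains all data within distance $R$ of $k$. Each message at $k$ is the output of a channel with input $S_k$. Given $S_k$, the messages $F_k$ and $B_{i\to k}$ are independent.

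**Comparison of channels.** Write $W\preceq W'$, and say that $W'$ *dominates* $W$, if $I(U;Y)\le I(U;Y')$ for every chain $U\to X\to(Y,Y')$. Here $Y$ and $Y'$ are the outputs of $W$ and $W'$ on input $X$. Let ${\rm EC}(p)$ be the channel that shows its whole input with probability $p$ and otherwise shows nothing. We use two facts from [12].

- **Replacement.** If an observation depends on all other variables only through its input, replacing its channel by a dominating one cannot decrease the information, conditional or not, about any target. This follows from the chain rule. Domination therefore propagates through the recursion above.
- **Erasure bounds.** We have $W\preceq{\rm EC}(p)$ for $p=\max_{x,x'}d_{\rm TV}(W_x,W_{x'})$. For binary input we may also take $p=\int(\sqrt{dW_+}-\sqrt{dW_-})^2$. For a binary symmetric channel with bias $t$ we may take $p=t^2$.

Channels may be compared conditionally on side information that is independent of the input. On negligible events of that kind we simply reveal the whole input.

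A *subset channel* draws an exchangeable set $A$ of patterns, independent of its input, and shows the input on $A$. Its *density* is $\mathbb E|A|/M$.

### B. The output side

In Secs. V B and V C we replace every forward message of layer 12 by ${\rm EC}(c^{-2/3})$, and consider only layers $12,\dots,L$. A first bound comes from disclosing all weights.

**Proposition 3.** *For large $c$ and all $R$:*

*(i) In layers $12,\dots,L-1$, the message $D^R$ is dominated by a subset channel of density at most $1-\delta_0$.*

*(ii) In layer $L-j$, the message $G^R$ is dominated by a channel that draws $Y\in[0,1]$ and shows each pattern independently with probability $Y$. Uniformly in $R$, $\mathbb EY^2\le A_0^2\kappa^{2j}+o(1)$.*

The proof is in Appendix C. The main point is to exclude a front of perfect decoding that travels down from the output.

### C. The transition zone

The bound in Proposition 3 does not vanish as $c\to\infty$. We now use the unknown weights to obtain one that does.

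**Proposition 4.** *Under the hypotheses of Theorem 2, for large $c$ and all $R$, we have $G^R\preceq{\rm EC}(c^{-24})$ in layer 12. In layers $12,\dots,b-2$, the message $D^R$ is dominated by a subset channel of density at most $c^{-1/2}$.*

We begin with two estimates at a single neuron $i$.

**Thinning.** Let $k$ be a parent of $i$, and let $G_i$ be dominated by a subset channel with set $A$. Replace the co-parents' messages by the subset channels of Proposition 3(i). Disclose all weights of $i$ except the sign $\varsigma$ of $J_{ik}$, and put $X=\varsigma S_k$.

Given $X$ and the disclosed variables, the $S_i^\mu$ are independent with means $f^\mu+d^\mu X^\mu$. Here $f$ and $d$ are as in Lemma 5 of Appendix A, with $h=|J_{ik}|$. W.o.p. every pattern has at least $\delta_0c/4$ unrevealed co-parents with $|J|\ge1$. By Lemma 5, the squared Hellinger distance of the channel $X^\mu\to S_i^\mu$ is then at most
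$$\frac{2(d^\mu)^2}{1-|f^\mu|}\le p_i:=\frac{A_1(1+|J_{ik}|)^2}{c},\qquad A_1=\frac{128}{\delta_0}.\tag{5}$$
W.o.p. $p_i\le\Lambda/c$. Hence $B_{i\to k}$ is dominated by the channel that keeps each element of $A$ independently with probability $p_i$ and shows $\varsigma S_k^\mu$ on the kept patterns. Since $\varsigma$ is unknown, a single kept pattern carries no information.

**Forward step.** Suppose the parents' messages are subset channels of density $m\le1/2$, and disclose the weights of $i$. For one pattern, let $v$ be the revealed part of the sum in (2). Given the subsets, $v$ is Gaussian with variance equal to the number of revealed parents.

The unrevealed part $Z_0$ is symmetric. By Lemma 5, w.o.p. the posterior mean $f$ of $S_i^\mu$ obeys
$$|f|\le\mathbb P(|Z_0|\le|v|)\le C(1+|v|)/\sqrt c .\tag{6}$$
Given the weights and subsets, the patterns pass through independent symmetric channels. So $F_i$ is dominated by a subset channel of density
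$$\mathbb Ef^2\le C(m+1/c).\tag{7}$$

*Proof of Proposition 4.*

**Step 1: layer $b-1$ sees only small clusters.** By Proposition 3(ii) and thinning, $G_k$ is dominated by the following channel. Join each child $i$ to each pattern $\mu$ independently with probability $\pi_i=p_iY_i$, and show $\varsigma_iS_k^\mu$ on every edge. Let $\mathcal C(\mu)$ be the set of patterns in the connected component of $\mu$. This channel is in turn dominated by the one that shows the clusters and the values $\zeta_{\mathcal C(\mu)}S_k^\mu$, with an independent unknown sign $\zeta$ for each cluster.

Put $x=M\sum_i\pi_i^2$. Then
$$\mathbb Ex\le\alpha A_1^2\,\mathbb E(1+|J|)^4\,A_0^2\kappa^{2(L-b)}+o(1).$$
Choose $A_2$ so that the first term is at most $1/5$. The summands of $x$ are independent and w.o.p. at most $\Lambda/c$, so w.o.p. $x\le1/2$.

Given the $\pi_i$, a cluster is dominated by the total progeny of a branching process with offspring $\sum_i{\rm Bernoulli}(\pi_i)\,{\rm Binomial}(M,\pi_i)$. The offspring has mean $x$ and variance at most $x(1+M\max_i\pi_i)\le\Lambda$. Therefore, on this event,
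$$\mathbb E|\mathcal C(\mu)|^2\le\Lambda.\tag{8}$$

**Step 2: layer $b-2$ sees only a few patterns.** Let $k$ be in layer $b-2$, with child $i$. Assume for now that the co-parents' messages are dominated by subset channels of density at most $c^{-1/2}$. Disclose the weights as in the thinning estimate. By (5) and (6), w.o.p. $d^\mu\le\Lambda c^{-1/2}$ and $|f^\mu|\le\Lambda c^{-1/4}$ for all $\mu$.

By Step 1 we observe the signs $\zeta S_i^\mu$, where $\zeta=\zeta_{\mathcal C(\mu)}$. They are conditionally independent, with means $f^\mu\zeta+d^\mu\zeta X^\mu$. Such a sign can be produced by choosing at random between one of mean $2f^\mu\zeta$ and one of mean $2d^\mu\zeta X^\mu$. It is therefore dominated by two independent erasure channels:

- one shows $\zeta$ with probability $g=\Lambda c^{-1/2}$;
- the other shows $\zeta X^\mu$ with probability $p=\Lambda/c$.

Let $P$ be the set of patterns on which the second channel is open. W.o.p. $|P|\le\Lambda$. Since $X=\varsigma S_k$, the output is independent of $S_k$ unless two elements of $P$ lie in the same cluster, or lie in two clusters whose signs are shown. By (8), this has probability at most
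$$p^2\,\mathbb E\sum_\mu|\mathcal C(\mu)|+p^2g^2\,\mathbb E\Big(\sum_\mu|\mathcal C(\mu)|\Big)^2\le\Lambda/c .$$
In that case we reveal $S_k$ on $P$.

So each child reveals a number $n_i$ of patterns with $\mathbb En_i^2\le\Lambda/c$. Summing over a Poisson number of children, $G_k$ is dominated by a subset channel with
$$\mathbb E|A|^2\le c\,\mathbb En_i^2+(c\,\mathbb En_i)^2\le\Lambda.\tag{9}$$

**Step 3: each further layer gains a factor $c$.** Suppose $G_i$ is dominated by a subset channel with $\mathbb E|A|^2\le\Pi\le c^{1/4}$. Thin $A$ with probability $p=\Lambda/c$, and let $n_i$ be the number of kept patterns if this is at least two, and zero otherwise. Then $\mathbb En_i\le\mathbb En_i^2\le2p^2\Pi$. By the first inequality in (9), the parent's backward message is dominated by a subset channel with
$$\mathbb E|A|^2\le\Lambda\Pi/c+\text{negligible}.\tag{10}$$

**Induction on the radius.** Suppose that at all radii below $R$ the backward messages of layer $b-2$ admit the bound $\mathbb E|A|^2\le c^{1/4}$. By (10), so do those of layers $12,\dots,b-2$, and their densities are $O(c^{-3/4})$. Iterating (7) upward from layer 12, the messages $D$ in these layers have density at most $Cc^{-2/3}\le c^{-1/2}$.

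This is the assumption of Step 2. Hence (9) holds at radius $R$, and the induction continues.

Finally apply (10) $b-14\ge25$ times. In layer 12 this gives $\mathbb P(A\ne\emptyset)\le\Lambda c^{-25}\le c^{-24}$. ∎

### D. The input side

Now replace every backward message of layer 12 by ${\rm EC}(c^{-24})$. We show that $F_k^R\preceq{\rm EC}(c^{-2/3})$ for $k$ in layer 12 and all $R$.

**Revealed neurons.** The weights in the cone of $k$ affect only descendants of its layer-1 ancestors. The expected number of these descendants in layer 12 is at most $c^{11}(c+1)^{11}$. So with probability $1-O(c^{-2})$ none of them is revealed. In that case the message tells no more about $S_k$ than do the inputs $\mathbf X$ in the cone. It remains to bound the channel $S_k\to\mathbf X$.

**Two independent machines.** Condition each neuron of the cone to have all $|J|\le\ln c$ and at least $c/4$ weights with $|J|\ge1$. This changes the law negligibly and preserves its sign symmetries. By Lemma 5, each parent is then pivotal with probability at most $w=\Lambda c^{-1/2}$.

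Take two independent copies of the weights. Let $\gamma_i$ be the correlation of the two copies of neuron $i$ on a common random input. Let $a_T$ and $a'_T$, for $T\subseteq\partial i$, be the Fourier coefficients of the two perceptrons at $i$ [19]. The parents have disjoint cones, so
$$\gamma_i=\sum_{T\neq\emptyset}a_Ta'_T\prod_{u\in T}\gamma_u .$$
We have $\sum_Ta_T^2=1$. The bound on pivotal probabilities gives $|a_T|\le w$ and $\sum_{T\ni u}a_T^2\le w$. Two consequences follow.

1. Averaging over the signs of the weights removes the cross terms in $\gamma_i^2$. Hence $\mathbb E\gamma_i^2\le w^2\,\mathbb E\gamma_u^2$, and $\mathbb E\gamma^2\le w^{2l}$ in layer $l$.
2. Bounding each product by $|T|^{-1}\sum_{u\in T}|\gamma_u|$ gives $|\gamma_i|\le\sum_uw_u|\gamma_u|$. By Cauchy–Schwarz, $\sum_uw_u\le1$ and $w_u\le w$.

Iterate the second bound from layer 12 to layer 5. Given the weights above layer 5, $|\gamma_k|$ is at most a combination of independent variables in $[0,1]$. Their means are at most $w^5$, and the coefficients are at most $w^7$ and sum to at most one. Hoeffding's lemma gives
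$$1+\chi^2(P_{S_k,\mathbf X}\,\|\,P_{S_k}P_{\mathbf X})=\mathbb E(1+\gamma_k)^M\le\exp(Mw^5+M^2w^7/8)\le1+\Lambda c^{-3/2}.$$

By the pattern symmetry, $d_{\rm TV}(P_{\mathbf X|S_k=s},P_{\mathbf X})$ does not depend on $s$. It is therefore at most $\Lambda c^{-3/4}$ for every $s$. The erasure bound now gives
$$F_k^R\preceq{\rm EC}\big(\Lambda c^{-3/4}+O(c^{-2})\big)\preceq{\rm EC}(c^{-2/3}).$$

### E. Order parameters and generalization error

*Proof of Theorem 2.* In layer 12, a message of radius $R+1$ is built from messages of radius at most $R$, and those of radius zero are empty. By Proposition 4, Sec. V D and induction, the true network satisfies
$$F^R\preceq{\rm EC}(c^{-2/3}),\qquad G^R\preceq{\rm EC}(c^{-24})\qquad\text{in layer 12, for all }R.\tag{11}$$

**Layers $12\le l\le b-2$.** Proposition 4 gives $I(S_k;D_k^R)\le c^{-1/2}M\ln2$. Normalize the estimate to $\|z\|^2=M$. If $z$ were independent of $S_k$, we would have $\mathbb E\exp[(z\cdot S_k)^2/4M]\le\sqrt2$. The entropy inequality therefore gives
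$$\omega_l\le4\big[I(S_k;D_k^R)+\ln\sqrt2\,\big]/M\le Cc^{-1/2}.$$

**Layers $1\le l<12$.** Use (11) and the count of revealed neurons in Sec. V D. They give $I(S_k;D_k^R\mid\mathbf X)\le O(c^{-2})M$. By Pinsker's inequality we may, at a cost $O(c^{-1/2})$, take the estimate to be independent of $S_k$ given $\mathbf X$.

Put $\Sigma=\mathbb E[S_kS_k^{\sf T}|\mathbf X]$. The overlap is then at most
$$\mathbb E\|\Sigma\|/M\le(\mathbb E\|\Sigma\|_F^2)^{1/2}/M\le(1/M+\mathbb E\gamma_k^2)^{1/2}\le\Lambda c^{-1/2}.$$

**Generalization.** Treat the test input as pattern $M+1$. The proof of (11) applies equally to $M+1$ patterns. Consider the part of the tree connected to the target output within layers $12,\dots,L$. The available data are contained in the training outputs of this part and the forward messages of its layer-12 neurons.

Replace those messages by ${\rm EC}(c^{-2/3})$, and disclose all weights above layer 12. The test pattern is then independent of the training patterns, and none of its outputs in this part is observed. Iterating (7) shows that the data carry information at most $Cc^{-2/3}$ about the target. Pinsker's inequality gives $\epsilon\ge1/2-Cc^{-1/3}$. ∎

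### F. Discussion

Theorem 2 does not describe estimators that use the whole graph, so it does not determine the equilibrium ensemble of [1]. It shows that, in a deep enough network, no local rule reaches a state with a learned input side or with $\epsilon<1/2$. The simulations of [1] use small $N$ and $c$, and lie outside the dense limit.

The quantities studied also differ. The learning curve of [1] is computed from a ratio of Gardner volumes, which measures how predictable the whole output layer is. Our bounds concern the error per output neuron itself.

## VI. Conclusions

We have determined, up to an additive constant, how many layers of a deep teacher can be learned locally in the dense limit. Learning is spatially heterogeneous, and its penetration depth grows like $\ln\alpha$, as predicted in [1,2]. We proved this law for local learning and found its coefficient, $1/(2\ln(\pi/2))$. The crystal grows from the output only, and generalization begins when it comes within a bounded distance of the input. The required data size thus grows by a factor $\pi^2/4$ per layer, and a simple spectral rule is optimal up to a constant factor.

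Several questions remain. We did not optimize the constants in Theorem 2, and the exact prefactor of $\alpha_{\rm loc}(L)$ is open. Finding it should require nonlinear messages in place of (3). It would also be interesting to treat other activation functions and layer-dependent widths, and to learn whether any efficient non-local algorithm can beat (1).

## Appendix A: Two estimates for a single perceptron

**Lemma 5.** *Let $Z=v+\sum_kJ_kS_k$, with fixed $v,J_k$ and independent signs $S_k$. Suppose $n$ indices have $|J_k|\ge1$ and $\mathbb P(S_k=\pm1)\ge\delta$. For $h>0$ put*
$$d=\mathbb P(-h\le Z<h),\qquad f=\mathbb P(Z\ge h)-\mathbb P(Z<-h),$$
*so that $\mathbb E\,{\rm sgn}(Z\pm h)=f\pm d$. Then*
$$d\le1-|f|,\qquad d^2\le\frac{(1+h)^2(1-|f|)}{\delta^4n}.$$

*Proof.* Put $\Delta=\min\{\mathbb P(Z<h),\mathbb P(Z\ge-h)\}$. Then $d\le\Delta\le1-|f|$.

We may assume $J_k\ge0$. Let $N_+$ count the spins equal to $+1$ among the $n$ indices, so that $\mathbb EN_+\ge\delta n$ and ${\rm Var}\,N_+\le n/4$. For $x\in[-h,h)$, put
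$$H=1\{Z\ge x\},\qquad E=\{x\le Z<\min(x+2,h)\}.$$
On $E$, each counted spin is pivotal for $H$. Hence
$$\tfrac12\sqrt{n\,{\rm Var}H}\ \ge\ {\rm Cov}(H,N_+)\ \ge\ \delta\,\mathbb E[N_+;E]\ \ge\ \delta^2n\,\mathbb P(E)-\tfrac12\sqrt{n\,\mathbb P(E)}.$$
Both ${\rm Var}H$ and $\mathbb P(E)$ are at most $\Delta$, so $\mathbb P(E)\le\delta^{-2}\sqrt{\Delta/n}$. At most $1+h$ such intervals cover $[-h,h)$. ∎

Below, $\phi$ and $\Phi$ are the standard Gaussian density and distribution function.

**Lemma 6.** *Let $J,J_1,\dots,J_{c-1}$ be independent standard Gaussians. Let $t_k\in[-1,1]$ be i.i.d. and independent of them, with $\mathbb Et_k^2\to m<1$. Given these variables, let the $S_k$ be independent signs with means $t_k$. Define $f,d$ as in Lemma 5, with $v=0$ and $h=|J|$, and put $u=\sum_kJ_kt_k/\sqrt{c(1-m)}$.*

*Then $u$ converges in law to $\mathcal N(0,m/(1-m))$, and in probability*
$$f-(2\Phi(u)-1)\to0,\qquad\sqrt c\,d-\frac{2|J|\phi(u)}{\sqrt{1-m}}\to0 .$$
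*Moreover, $cd^2/(1-|f|)$ is uniformly integrable.*

*Proof.* The conditional variance of $Z$ is $c(1-m+o(1))$. The claims on $u$ and $f$ follow from the central limit theorem.

For $d$ we follow the proof of Stone's local limit theorem [20]. At frequency $y$, the conditional characteristic function of $Z$ has modulus at most
$$\exp\Big[-\tfrac12\sum_k(1-t_k^2)\sin^2(yJ_k)\Big].$$
Apply the uniform law of large numbers to $\sin^2(yJ_k)/y^2$. On any fixed bounded interval of $y$, with probability tending to one, the modulus is at most $e^{-\beta cy^2}$ for some $\beta>0$.

Fourier inversion and dominated convergence give $\sqrt c\,\mathbb Eg(Z)-\phi(u)(1-m)^{-1/2}\int g\to0$ for every integrable $g$ with compactly supported Fourier transform. The indicator of an interval lies between two such functions with arbitrarily close integrals. This proves the claim on $d$.

Finally, outside an exponentially unlikely event, a fixed fraction of the indices have $|J_k|\ge1$ and $t_k^2\le(1+m)/2$. Lemma 5 then gives $cd^2/(1-|f|)\le C(1+|J|)^2$. On the exceptional event the ratio is at most $c$. ∎

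## Appendix B: Details of the spectral rule

We write $\odot$ for the entrywise product. Limits of random quantities are in probability.

### 1. Independence

Put $\eta_k=z_k\odot S_k$, and let $\bar\eta_k$ be its average entry. Given $S_k$, the estimate $z_k$ is independent of the cone of $k$. The rule commutes in law with the pattern symmetry. Hence $\eta_k$ is exchangeable, and independent of $S_k$ and of the cone. On the tree, the vectors $\eta_i$ of the children of one neuron are also mutually independent.

By construction,
$$|\eta_k^\mu|\le2c^{1/20},\qquad\|\eta_k\|^2\le2M,\qquad\mathbb E\|\eta_k\|^2=M,$$
and w.o.p. $\|\eta_k\|^2=M(1+O(c^{-1/3}))$. Truncating and adding $e$ change the average entry by $o(1)$. It therefore suffices to prove $(v_k\cdot S_k)^2/M\to\rho_j$, which also gives $\bar\eta_k^2\to\rho_j$. We use induction on $j$.

Adding one child to a Poisson($c$) number changes its law by $o(1)$ in total variation. So the conclusions also hold for a neuron reached through a child.

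### 2. Proof of Theorem 1(a)

The rows of $\mathbf Z_k$ are $z_i=S_k\odot\tau_i\odot\eta_i$, where $\tau_i=S_i\odot S_k$. Given the weights, the entries of the $\tau_i$ are independent signs with means $t_i$, independent of $S_k$. By Lemmas 5 and 6, w.o.p. $|t_i|\le\Lambda c^{-1/2}$, and
$$\mathbb E(\sqrt c\,t_i-\sqrt\kappa J_{ik})^2\to0.\tag{B1}$$

Couple $\tau_i$ to a vector $e_i$ of fair signs, independent of $(t_i,J_{ik},\eta_i,S_k)$, so that the coordinates differ independently with probability $|t_i|/2$. Then
$$z_i=W_i+t_i\bar\eta_iS_k+S_k\odot\Delta_i,$$
where
$$W_i=S_k\odot e_i\odot\eta_i,\qquad\Delta_i=(\tau_i-e_i)\odot\eta_i-t_i\bar\eta_i\mathbf 1 .$$

**Remainder.** Given $t_i$, the vector $\Delta_i$ is exchangeable, and both $\mathbb E\|\Delta_i\|^2$ and $\mathbb E(\Delta_i\cdot\mathbf1)^2$ are at most $CM|t_i|$. Hence $\|\mathbb E\Delta_i\Delta_i^{\sf T}\|\le C|t_i|$. Also, w.o.p. $\|\Delta_i\|^2\le\Lambda c^{3/5}$. The matrix Chernoff bound [21] gives $\|\sum_i\Delta_i\Delta_i^{\sf T}\|\le\Lambda c^{3/5}=o(c)$.

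**Signal.** Put $g_i=J_{ik}\,{\rm sgn}\,\bar\eta_i$. By (B1) and the induction hypothesis, in operator norm,
$$\mathbf Z_k=W+\sqrt{\theta_j/c}\;gS_k^{\sf T}+o(\sqrt c).$$
The Gaussian vector $g$, the sign vector $S_k$ and the matrix $W$ are independent.

**Noise.** The entries of $W$ are $|\eta_i^\mu|$ times independent fair signs. Its rows are independent and isotropic. For any matrix $Q$ of bounded norm, the random signs and exchangeability give ${\rm Var}(W_i^{\sf T}QW_i)=o(M^2)$. These conditions imply the Marchenko–Pastur law [22].

By Hoeffding's inequality, all squared row norms are $M(1+o(1))$ and all squared column norms are $c(1+o(1))$. Theorem 3.1 of [23] bounds the expected operator norm, given the moduli, by $(1+\delta)$ times the sum of the largest row and column norms, plus $C_\delta\max|W_{i\mu}|\sqrt{\ln c}$. That theorem is stated for Gaussian factors and proved by bounding moments, which signs only decrease. Together with the Marchenko–Pastur law, it gives $\|W\|=(1+o(1))(\sqrt M+\sqrt c)$.

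**The outlier.** Theorems 2.8 and 2.9 of [11] compute the outlier and its singular vectors from the limiting spectrum and edge of $W$. The law of the spike enters their proof only through concentration of the quadratic and bilinear forms of $g$ and $S_k$ in resolvents of $W$. Here these forms concentrate in probability by Chebyshev's inequality.

The Gaussian formulas of [11, Sec. 3.1] therefore apply. For $\alpha\theta_j^2>1$, exactly one singular value separates from the bulk, by a gap of order $\sqrt c$. Its right singular vector has squared overlap
$$1-\frac{1/\alpha+\theta_j}{\theta_j(1+\theta_j)}=\rho_j$$
with $S_k/\sqrt M$. Because of the gap, the $o(\sqrt c)$ remainder does not change this limit. ∎

### 3. Proof of Theorem 1(b)

**Gauge.** Put $\sigma_k={\rm sgn}(v_k\cdot S_k)$ and $\sigma_{k\to i}={\rm sgn}(v_{k\to i}\cdot S_k)$, both equal to one on the boundaries.

Up to its sign, $v_{k\to i}\odot S_k$ is independent of $\tau_i\odot\eta_i$. The latter has a second-moment matrix of bounded norm, so $z_i\cdot v_{k\to i}$ is bounded in probability. Restoring row $i$ therefore leaves $v_{k\to i}$ an approximate eigenvector of $\mathbf Z_k^{\sf T}\mathbf Z_k$, with residual $O(\sqrt c)$. The eigenvalue gap is of order $c$, so $v_{k\to i}\cdot v_k\to1$. It follows that $\mathbb P(\sigma_{k\to i}\ne\sigma_k)\to0$.

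**Weights.** Fix $i$ in layer $l$, and put $\eta=\sigma_iz_i\odot S_i$ and $\eta'_k=\sigma_{k\to i}z_{k\to i}\odot S_k$. Then
$$\tilde J_k:=\sigma_i\sigma_{k\to i}\hat J_{ik}=M^{-1/2}\sum_\mu\eta^\mu\eta_k'^\mu S_i^\mu S_k^\mu .$$
The vectors $\eta$ and $\eta_k'$ are exchangeable and mutually independent. They are also independent of the weights $J_i=(J_{ik})_k$ and of the parents' states.

Condition on these vectors and on $J_i$. By exchangeability, $\eta\cdot\eta'_k/M-\bar\eta\bar\eta'_k\to0$. So by (B1) the conditional mean of $\tilde J$ is $\sqrt{\lambda_l}J_i+o(\sqrt c)$ in Euclidean norm.

The fluctuation $\Psi$ of $\tilde J$ is $M^{-1/2}$ times a sum of $M$ independent centered vectors. Their entries are $O(c^{1/10})$. Their covariances have norm $O(c^{1/5})$, because the variables $(S_i^\mu S_k^\mu)_k$ are orthonormal. Hence
$$\Psi\cdot J_i=o(c),\qquad\mathbb E\|\Psi\|^2=c(1+o(1)),\qquad{\rm Var}\|\Psi\|^2=O(c^{7/5}).$$
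Hoeffding's inequality gives $\max_k|\tilde J_k|\le\Lambda c^{1/10}$. In summary,
$$\|\tilde J\|^2/c\to1+\lambda_l,\qquad\tilde J\cdot J_i/c\to\sqrt{\lambda_l},\qquad\max_k|\tilde J_k|=o(\sqrt c).$$

**Test input.** Let $\hat S$ denote the student's states. Ties are broken by the first parent, which keeps the student odd. Suppose inductively that the correlation of $S_k$ and $\sigma_k\hat S_k$ on a fresh input tends to $r_{l-1}$ in layer $l-1$.

Given all weights, the pairs $(S_k,\sigma_{k\to i}\hat S_k)$, $k\in\partial i$, are independent, because their cones are disjoint. Their correlations are bounded and tend to $r_{l-1}$. By Cauchy–Schwarz, we may replace them by $r_{l-1}$ in the covariance of the two sums
$$\sum_kJ_{ik}S_k\qquad\text{and}\qquad\sum_k\tilde J_k\sigma_{k\to i}\hat S_k .$$
By Lindeberg's theorem these sums, divided by $\sqrt c$, become jointly Gaussian with correlation $r_{l-1}\sqrt{\lambda_l/(1+\lambda_l)}$. Their signs are $S_i$ and $\sigma_i\hat S_i$, which gives (4). At the output $\sigma_i=1$, so $\epsilon\to(1-r_L)/2$. ∎

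## Appendix C: Proof of Proposition 3

### 1. The scalar recursion

For $0\le m<1$, let $u\sim\mathcal N(0,m/(1-m))$ and $f=2\Phi(u)-1$. This is the posterior mean of the sign of a standard Brownian motion at time 1, given its value at time $m$.

Independently, let $T$ be the posterior mean of a fair sign observed in Gaussian noise at signal-to-noise ratio $s\in[0,\infty]$. Define
$$\mathsf Q(m,s)=1-\mathbb E\frac{(1-f^2)(1-T^2)}{1-f^2T^2},\qquad\mathsf S(m,s)=\frac4{1-m}\,\mathbb E\frac{\phi(u)^2T^2}{1-f^2T^2}.$$
These are the state-evolution functions of [14] for sign neurons.

When both observations concern the same sign, their joint law has density $1+fT$ relative to the independent one. The posterior mean is then $(f+T)/(1+fT)$, and its mean square is $\mathsf Q$. So $\mathsf Q$ is strictly increasing in $s$, and in $m$ when $s<\infty$.

The function $\mathsf S$ is nondecreasing in both arguments. Indeed, by the symmetry of $T$ it equals $\mathbb E[T^2\psi^2/(1+fT)]$ with $\psi=2\phi(u)/\sqrt{1-m}$. The integrand is convex in $T$ and jointly convex in $(f,\psi)$. Moreover, $T$ is a martingale in $s$, and $(f,\psi)$ is a martingale in $m$.

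We use the elementary bounds
$$e^{-s}\le1-\mathbb ET^2\le e^{-s/2},\qquad\mathbb Ef^2=\tfrac2\pi\arcsin m,\qquad1-f^2\ge e^{-u^2}.$$
They give
$$1-e^{-s/2}\le\mathsf Q(m,s)\le s+\tfrac2\pi\arcsin m,\tag{C1}$$
$$\mathsf S(m,s)\le\frac{\kappa\min(1,s)}{1-m},\qquad\mathsf S(m,\infty)\ge\frac{\kappa}{\sqrt{1-m^2}}.\tag{C2}$$

### 2. The decoding front is pinned

**Lemma 7.** *There are absolute constants $\delta_0>0$ and $A_0\ge1$ such that, for every $n$, there exist $q_j\le1-\delta_0$ and $s_j\le A_0\kappa^j$ with*
$$q_j>\mathsf Q(q_{j+1},s_j),\qquad s_j>\mathsf S(q_j,s_{j-1})\qquad(1\le j\le n),\tag{C3}$$
*where $s_0=\infty$ and $q_{n+1}=0$.*

*Proof.* We first construct a solution with equalities in (C3), and then perturb it.

**The potential.** Let $I(m,s)$ be the information that the noisy observation carries about the sign, given the Brownian motion at time $m$. Thus $I(1,s)=0$, and
$$I(m,s)=I(0,s)-\mathbb E[(1+fT)\ln(1+fT)].$$
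Itô's formula, with $d\langle f\rangle=\psi^2dm$, gives $\partial_mI=-\mathsf S/2$. The I-MMSE identity [24] gives $\partial_sI=(1-\mathsf Q)/2$. Define
$$U(m,q)=\sup_{s\ge0}\big[I(m,s)-s(1-q)/2\big].$$
This function is nonnegative, lower semicontinuous and nonincreasing in $m$. It satisfies $U(0,0)=0$ and $U(0,1)=\ln2$. For $0<q<1$ we have $U(q,q)>0$, because $\mathsf Q(q,0)<q$.

For $m,q<1$ the maximizer $s$ is unique, and
$$\partial_qU=s/2,\qquad\partial_mU=-\mathsf S(m,s)/2 .$$
The second formula also holds at $q=1$, with $s=\infty$.

Now minimize
$$V=\sum_{j=0}^nU(q_{j+1},q_j)\qquad\text{over }(q_1,\dots,q_n)\in[0,1]^n,$$
with $q_0=1$ and $q_{n+1}=0$. A minimizer exists, and its value is at most $\ln2$.

**A minimizer with all entries below one is a positive fixed point.** Let $s_j$ be the maximizer in $U(q_{j+1},q_j)$. Since $q_j$ can be increased, $s_j\ge\mathsf S(q_j,s_{j-1})$. Starting from $s_0=\infty$, all $s_j$ are therefore positive. Hence $q_j=\mathsf Q(q_{j+1},s_j)>0$. The minimizer is interior, so also $s_j=\mathsf S(q_j,s_{j-1})$.

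**Every minimizer has entries below one and is decreasing.** Suppose some entry equals one, and let $q_i$ be the last such entry. Delete $q_1,\dots,q_i$ and append $i$ zeros. This does not increase $V$. It produces a minimizer with entries below one and a zero entry, contradicting the previous paragraph.

If $q_{i+1}\ge q_i$ for some $1\le i<n$, deleting $q_i$ and appending a zero gives the same contradiction.

**Uniform decay.** By (C1) and (C2),
$$0<1-q_1\le\exp\Big(-\frac{\kappa}{2\sqrt{1-q_1^2}}\Big).$$
This forces $q_1\le1-\delta_0$ for an absolute $\delta_0>0$.

Next, $U(q_{j+1},q_j)\ge U(q_j,q_j)$, and $U(q,q)$ has a positive minimum on $[1/4,1-\delta_0]$. Since $V\le\ln2$, the number of indices with $q_j>1/4$ is bounded by an absolute constant. By (C2),
$$s_j\le\kappa^j\prod_{i\le j}(1-q_i)^{-1}.\tag{C4}$$
As $4\kappa/3<1$, the sum $\sum_js_j$ is bounded by an absolute constant.

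When $q_j\le1/4$, Eq. (C1) gives $q_j\le s_j+\frac23q_{j+1}$. So $\sum_jq_j$ is bounded too, and (C4) yields $s_j\le A_0\kappa^j$.

**Strict inequalities.** Take the fixed point of length $n+1$, and replace $q_{n+1}$ by zero. This makes the inequality for $q_n$ strict. Lower $q_n,q_{n-1},\dots,q_2$ in turn by sufficiently small amounts. Each lowering makes the next $q$-inequality strict and preserves the $s$-inequalities.

Finally, raise $s_n,s_{n-1},\dots,s_1$ by successively much smaller amounts. By continuity all of (C3) becomes strict. We enlarge $A_0$ slightly to absorb the change. ∎

### 3. Finite connectivity

Disclose all weights above layer 12, the shape of the tree, and which erasure channels in layer 12 are open. Call these the quenched variables. Given them, the patterns are independent, and each passes through a symmetric binary channel.

Consider one pattern and a neuron $k$ in layer $L-j$. Let $t$ and $y$ be the posterior means of its state given $D_k^R$ and given $B^R_{i\to k}$, respectively. Put
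$$q_j^R=\mathbb Et^2,\qquad s_j^R=c\,\mathbb Ey^2 .$$
Take $q_j,s_j$ from Lemma 7 with $n=L-12$. We claim that, for large $c$,
$$q_j^R\le q_j,\qquad s_j^R\le s_j\qquad\text{for all }j\text{ and }R.\tag{C5}$$

**One branch.** Let $T$ be the posterior mean of $S_i$ given $G_i^{R-1}$. Let $f,d$ be as in Lemma 6, built from the co-parents' posterior means. Then $|y|=|T|d/(1+fT)$. The true law of these variables has density $1+fT$ relative to the law $\mathbb E_0$ in which $T$ is independent of $(f,d)$. Hence
$$s_j^R=\mathbb E_0\frac{cd^2T^2}{1+fT}=\mathbb E_0\frac{cd^2T^2}{1-f^2T^2}.\tag{C6}$$

Suppose $q_j^{R-1}\le1-\delta_0$. By Lemma 6, applied along subsequences, the variable $cd^2/(1-|f|)$ is uniformly integrable and $d/(1-|f|)\to0$ in probability. It bounds both integrands in (C6). This gives the Lindeberg condition
$$c\,\mathbb E[y^2;|y|>\delta]\to0\quad\text{for every }\delta>0,\tag{C7}$$
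along any sequence of radii for which the supposition holds.

**Combining branches.** Given that the state of $k$ is $+1$, symmetry shows that $y$ has mean and second moment both equal to $s_j^R/c$. If $s_j^R\to s$, then by (C7) the sum of ${\rm artanh}\,y$ over the children converges in law to $\mathcal N(s,s)$. The backward posterior mean therefore converges to the Gaussian-channel variable $T$ of Appendix C 1.

**Proof of (C5).** The claim holds at $R=0$ for large $c$. If it fails along a sequence $c\to\infty$, let $R=R(c)$ be the first radius of failure. Pass to a subsequence on which
$$q_j^{R-1}\to m_j\le q_j,\qquad s_j^{R-1}\to\tilde s_j\le s_j ,$$
and put $m_{n+1}=0$ and $\tilde s_0=\infty$. Condition (C7) holds at radii $R-1$ and $R$. By Lemma 6, (C6) and monotonicity,
$$s_j^R\to\mathsf S(m_j,\tilde s_{j-1})\le\mathsf S(q_j,s_{j-1})<s_j .$$
The forward posterior mean converges to $f$ with parameter $m_{j+1}$. In layer 12 it tends to zero. Combining it with the backward mean gives
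$$q_j^R\to\mathsf Q(m_{j+1},\lim s_j^R)\le\mathsf Q(q_{j+1},s_j)<q_j .$$
This contradicts the choice of $R$, and proves (C5).

**Conclusion.** A symmetric binary channel is a mixture of binary symmetric channels with known bias. It is therefore dominated by an erasure channel whose probability of showing the input is the mean squared posterior mean. Applying this to $D^R$, conditionally on the quenched variables, proves (i).

For (ii), apply it to each branch, with $Y_i=\mathbb E[y^2\mid\text{quenched variables}]$. The union of the revealed sets contains each pattern independently with a probability $Y\le\sum_iY_i$. By Jensen's inequality and (C7),
$$\mathbb EY^2\le(s_j^R)^2+c\,\mathbb Ey^4\le A_0^2\kappa^{2j}+o(1),$$
uniformly in $R$. At the output, $j=0$, we take $Y=1$. ∎
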